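\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Sta}[Thm]{Statement}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\widetilde{\mathcal M}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bc}{\mathbf c}
\newcommand{\bb}{\mathbf b}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hocolim}{hocolim}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Homotopy groups of the spaces of Morse functions\\ on surfaces of positive genus}
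\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be the space of Morse functions with $p$ minima, $q$ saddles and $r$ maxima on a closed oriented surface of genus $g\ge1$. The critical points and the homotopy class of the gradient define a map from $F$ to an aspherical covering of a configuration space. We prove that the connectivity $\kappa$ of this map satisfies $\max(q-2g,\,q/2-1)\le\kappa\le q-2$, and that $\kappa\ge q-1-g$ if $\min(p,r)\le4$. In particular, $\kappa=q-2$ on the torus. For $q\ge5$, the group $\pi_1(F)$ is the stabilizer of a class of vector fields in a surface braid group, and the first nonzero higher homotopy group of $F$ is $\pi_\kappa(F)$.

\medskip
{\bf Key words:} Morse function, $h$-principle, surface braid group, real-normalized differential.

{\bf MSC:} 58E05, 57M50, 58K65.
\end{abstract}

\section{Introduction}

This paper concerns the space $F$ of Morse functions with $p$ local minima, $q$ saddles and $r$ local maxima on a closed oriented surface $M$ of genus $g$. Using the framed Morse functions of \cite{KP}, E.\,A.~Kudryavtseva \cite{K1} proved a homotopy equivalence $F\sim R\times\MM$ when more than $\chi(M)$ critical points are labelled. Here $R$ is $\RR P^3$, a torus, a circle or a point, and $\MM$ is a stratified $3q$-dimensional manifold. Her theorem leaves the homotopy groups of $\MM$ undetermined. We compute the homotopy groups of $F$ in a range of degrees, by comparing $F$ with an explicit covering $\widehat C$ of a configuration space. For $g\ge1$, the connectivity $\kappa$ of the map $F\to\widehat C$ satisfies (Theorem~\ref{thm})
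$$
\max(q-2g,\ q/2-1)\le\kappa\le q-2 .
$$
So the range is exact on the torus, is optimal up to an additive constant on each fixed surface, and grows at least like $q/2$ uniformly in the genus. For $g\ge2$ we do not find $\kappa$ exactly.

The connectedness of $F$ is due to S.\,V.~Matveev and H.~Zieschang; see \cite{K3}, where spaces with fixed critical points are studied by means of winding numbers. Kudryavtseva described a polyhedral model of $F$ in \cite{K2}, and removed the labels and allowed degenerate singularities in \cite{K4,K5}. The failure of the $h$-principle for Morse functions in high dimensions is discussed by A.~Chenciner and F.~Laudenbach \cite{CL}. The closest results to ours concern holomorphic differentials with many simple zeros. N.~Salter \cite{Sal} computed the fundamental groups of such strata, building on work of I.~Shimada. P.~Tosteson \cite{Tos} proved a homological $h$-principle for them. D.~Chen, J.~Huang, Y.~Qiu and F.~Yu \cite{CHQY} proved that the principal strata are not aspherical for $g\ge3$; the universal covering of a symmetric power, which we use in \S\ref{sec:cancel} and \S\ref{sec:upper}, plays a similar role in their paper. We also use arc complexes and surgery arguments of J.~Harer \cite{Har}, A.~Hatcher \cite{Hat}, and Hatcher and N.~Wahl \cite{HW}, and the Morse theory of M.~Bestvina and N.~Brady \cite{BB}.

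The results are stated in \S\ref{sec:main}. In \S\ref{sec:Z} the fibre of $F\to\widehat C$ is replaced by a manifold $Z$ of flat surfaces, on which multiple saddles are allowed. In \S\ref{sec:cancel} and \S\ref{sec:stars} we study open subsets of $Z$ on which extrema can be cancelled or lowest saddles cut off. In \S\ref{sec:res} we show that these subsets carry the homology of $Z$ in low degrees. The lower bound follows by induction in \S\ref{sec:lower}, and the upper bound is proved in \S\ref{sec:upper}.

\section{Basic notions and statement of the main results}\label{sec:main}

Throughout, $M$ is a closed connected oriented surface of genus $g$, and
$$
p,r\ge1,\qquad n=p+r,\qquad q=n+2g-2\ge1 .
$$

\begin{Def}
(A) Let $F$ be the space of Morse functions on $M$ with $p$ minima, $q$ saddles and $r$ maxima, in the $C^\infty$-topology. Let $C$ be the space of triples of disjoint subsets of $M$ of sizes $p,q,r$. As in \cite{K1}, some critical points may be labelled and some may be fixed; the same is then required in $C$.

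(B) Take disjoint finite sets $P^-,P^+,Y\subset M$ with $|P^-|=p$, $|P^+|=r$, and integers $k_y\ge1$, $y\in Y$, with sum $q$. The points of these sets are called \emph{sources}, \emph{sinks} and \emph{saddles}, and $k_y$ is the \emph{order} of $y$. The points of $P=P^-\cup P^+$ are \emph{poles}. Put $\Sigma=M\setminus P$ and $m=|Y|$. A \emph{formal gradient} $\xi$ is a homotopy class of nowhere zero vector fields on $\Sigma\setminus Y$ that have index $-k_y$ at $y$, point out of small discs about the sources, and point into small discs about the sinks. We call $X=(M,P^\pm,Y,k,\xi)$ a \emph{datum}. A saddle is \emph{simple} if $k_y=1$, and a datum is \emph{simple} if all its saddles are.

(C) Let $\widehat C\to C$ be the covering whose fibre is the set of formal gradients, all saddles being simple. Let $J\colon F\to\widehat C$ send $f$ to its critical points and the class of $\grad f$.
\end{Def}

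The formal gradients form a torsor over $H^1(M,P;\ZZ)\cong H_1(\Sigma)\cong\ZZ^{q+1}$. Moving a simple saddle along a loop changes $\xi$ by the homology class of the loop, up to sign. By isotopy extension, $J$ is therefore a locally trivial fibration, and its fibres $F_X$ are all homeomorphic. They do not depend on which points are labelled or fixed. Let $\kappa=\kappa(g,p,r)$ be the connectivity of $J$, that is, the supremum of the $j$ for which $F_X$ is $(j-1)$-connected. Put
\begin{equation}\label{eq:l}
\mu=\min(p,r),\qquad \ell=\ell(g,\mu)=g+\max\{0,\ \min(g-1,\lceil\mu/2\rceil-2)\}.
\end{equation}

\begin{Thm}\label{thm}
{\rm(A)} We have $\kappa\ge q-1-\ell$. In particular, $\kappa\ge q/2-1$ always, $\kappa\ge q-2g$ if $g\ge1$, and $\kappa\ge q-1-g$ if $\mu\le4$.

{\rm(B)} If $g\ge1$, then $\kappa\le q-2$. Hence $\kappa=q-2$ on the torus.
\end{Thm}

The case $g=0$ of (A), which reads $\kappa\ge q-1$, is needed in the induction. By (B), this inequality fails in every positive genus. For $g\ge1$ the spaces $C$ and $R$ are aspherical, so the homotopy sequence of $J$ gives the following.

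\begin{Cor}
Let $g\ge1$ and $q\ge5$, or $g=1$ and $q=4$. Let $f\in F$.

{\rm(A)} The group $\pi_1(F,f)$ is isomorphic to the stabilizer of the class of $\grad f$ in the surface braid group $\pi_1(C)$.

{\rm(B)} We have $\pi_j(F,f)=0$ for $2\le j<\kappa$, and $\pi_\kappa(F,f)\ne0$. The same holds for the manifold $\MM$ of {\rm\cite{K1}}. On the torus, the first nonzero higher homotopy group is $\pi_{q-2}$.
\end{Cor}

A space is \emph{$c$-acyclic} if $\tH_j=0$ for $j\le c$. For $c=-1$ this means nonempty, and for $c<-1$ it is no condition. We often take the homotopy colimit $W$ of a diagram of spaces $W_\delta$ indexed by the cells of a regular cell complex $D$, with maps from cells to their faces. It is glued from the products $W_\delta\times\bar\delta$.

\begin{Lem}\label{lem:fib}
Suppose that $W_\delta$ is $(c-\dim\delta)$-acyclic if $\dim\delta\ge1$, and $(c-1)$-acyclic if $\delta$ is a vertex. Then $\tH_j(W)\to\tH_j(D)$ is injective for $j<c$, and for $j=c$ its kernel is generated by the groups $\tH_c(W_\delta)$ of the vertices. If $c\ge1$, the kernel of $\pi_1(W)\to\pi_1(D)$ is normally generated by the groups $\pi_1(W_\delta)$ of the vertices.
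\end{Lem}

\begin{proof}
Use the spectral sequence $E^1_{ij}=\bigoplus_{\dim\delta=i}\tH_j(W_\delta)\Rightarrow H_{i+j+1}(D,W)$ and van Kampen's theorem.
\end{proof}

\section{The manifold $Z$ and its two stratifications}\label{sec:Z}

\begin{Def}
For a datum $X$, consider the pairs consisting of a complex structure on $M$ and a harmonic function $f$ on $\Sigma$ with the following properties: $f$ has logarithmic poles and tends to $\pm\infty$ at $P^\pm$; the form $\omega=2\partial f=df+i\alpha$ has zero divisor $\sum k_yy$; and $\grad f\in\xi$. Let $Z=Z(X)$ be the space of such pairs modulo isotopies fixing $P\cup Y$.
\end{Def}

The forms $\omega$ are the real-normalized differentials of \cite{GW,GK}, up to a constant factor. We recall their standard description by the flat metric $|\omega|$. The \emph{periods}
$$
(\bc,[\alpha])\in\RR^Y\times H^1(\Sigma,Y;\RR),\qquad c_y=f(y),
$$
are local coordinates on $Z$.

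{\it Step 1 (separatrices).} The separatrices of $\grad f$ form a directed graph $G$ with vertex set $P\cup Y$, which cuts $M$ into infinite flat strips. Let $s$ be the number of edges of $G$ joining two saddles. The surfaces with a given $G$, up to isotopy, form a submanifold of codimension $s$. It is parametrized by the widths of the strips and by $\bc\in O_G$, where $O_G$ is the open cone of vectors increasing along those $s$ edges. In particular, we may move $\bc$ linearly inside $O_G$, keeping $[\alpha]$ fixed. This operation lifts a segment in period coordinates, so it is continuous on $Z$.

{\it Step 2 (levels).} The \emph{type} $\tau$ of a surface consists of the weak order on $Y$ given by $\bc$ and the isotopy class of the cooriented graph formed by the components of level sets that meet $Y$. The vertex $y$ has valence $2k_y+2$. The complement of the graph consists of cylinders, each leading from a source or a lower level to a higher level or a sink. Conversely, every such graph occurs, for a unique $\xi$. One chooses heights, twists, and lengths of edges such that the two ends of each cylinder have equal length. Positive lengths exist because each edge is crossed by an ascending path from a source to a sink. The periods identify the stratum of type $\tau$ with the product of a convex cone of vectors $\bc$ and the nonempty open convex set $U_\tau$ of classes $[\alpha]$ positive on all edges.

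If the weak order of $\bc$ refines that of $\tau$, add to $f$ a small multiple of a function equal to $c_y$ near each $y$. Denote the resulting type by $\tau_\bc$ and write $\tau\le\tau_\bc$. A surface close to one of type $\tau$ has type $\tau_\bc$, where $\bc$ is its vector of critical values. Let $\cZ(X)$ be the poset of types, with the upward closed sets as open sets. Steps 1 and 2 remain valid if marked regular points, of order $k_y=0$, are allowed.

\begin{Lem}\label{lem:types}
{\rm(A)} Let $Z'\subset Z$ be a union of level strata. Suppose that, for each type $\tau$ in $Z'$, the vectors $\bc$ with $\tau_\bc$ in $Z'$ form a convex set. Then the map from $Z'$ to its poset of types is a weak homotopy equivalence.

{\rm(B)} If $X$ is simple, then $F_X\sim Z(X)$.
\end{Lem}

\begin{proof}
(A) The periods identify the preimage of the smallest neighbourhood of $\tau$ with $\{(\bc,a):a\in U_{\tau_\bc}\}$, where $\bc$ runs over the given convex set. This is an open subset of a product, with nonempty convex fibres, so it is contractible. By McCord's theorem \cite[Theorem 6]{McC}, a map that is a weak equivalence over each member of a basis of open sets is a weak equivalence.

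(B) By the main theorem of \cite{K1}, the space of Morse functions with all critical points fixed is homotopy equivalent to the moduli space $\MM$ of framed Morse functions $(f,\alpha)$ with extremal values $\pm1$. Its charts are given by $(\bc,[\alpha])$. Extending the cylinders at the extrema to infinity identifies $\MM$ with the part of $\bigsqcup_\xi Z(X)$ where all $|c_y|<1$. Rescaling $f$ shows that the inclusion of this part is a homotopy equivalence. All these maps preserve $\xi$.
\end{proof}

Theorem \ref{thm}(A) is thus the case of simple data in the next statement, which is proved in \S\ref{sec:lower}.

\begin{Sta}\label{sta:main}
For every datum $X$, the manifold $Z(X)$ is $(m-2-\ell)$-connected.
\end{Sta}

\section{Cancellation of extrema}\label{sec:cancel}

\begin{Def}
(A) The \emph{cap} of a pole $x$ is the largest open disc about $x$ that is foliated, outside $x$, by closed regular level curves. Its boundary is the \emph{rim} of $x$. For $I\subset P$, let $Z_I\subset Z$ be the set where the closed caps of the poles in $I$ are disjoint embedded closed discs. We call $I$ \emph{admissible} if it contains neither $P^-$ nor $P^+$.

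(B) A \emph{system of tethers} from a finite set $I$ is an isotopy class of a family of arcs from $I$ to distinct saddles, which are disjoint outside $I$ and pass through no pole or saddle. These systems form a simplicial complex $T_I$. Those that use every point of $I$ are the cells of a complex $D_I$. The cell of a system $\theta$ is the product of the simplices spanned by its tethers at the points of $I$, and has dimension $|\theta|-|I|$.
\end{Def}

The saddles on the rim of a sink are the highest of those joined to it by a separatrix, and similarly for a source. We shall use the following observation.
\begin{equation}\label{eq:cap}
\mbox{\it A closed cap contained in an open disc with no other poles is embedded.}
\end{equation}
Indeed, if the rim passed twice through a saddle, it would enclose a region without poles on whose boundary $f$ is constant. Moreover, a closed cap stays in a small neighbourhood of itself when $\omega$ is perturbed: a closed level curve near the rim persists, and there is still a zero of $\omega$ close to it. So the condition defining $Z_I$ is open, even if zeros of $\omega$ are allowed to split.

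For base points on the boundary, part (A) below is \cite[Proposition 7.2]{HW}.

\begin{Lem}\label{lem:teth}
Let $I\ne\emptyset$. {\rm(A)} The complex $T_I$ is $(m-2)$-connected. This holds on any connected oriented surface of finite type, with the points of $I$ in the interior or on the boundary.

{\rm(B)} The complex $D_I$ is $(m-|I|-1)$-acyclic.
\end{Lem}

\begin{proof}
(A) We use induction on $m$; the case $m\le1$ is clear. Fix a tether $a$ ending at $y_0$, and let $T'$ consist of the systems that miss $y_0$. The link of a tether to $y_0$ is $(m-3)$-connected, as one sees by cutting along the tether. So $\pi_i(T')\to\pi_i(T_I)$ is onto for $i\le m-2$. Take a simplicial sphere in $T'$ and put its arcs in minimal position. Let $b$ be the arc that crosses $a$ nearest to $y_0$. Let $b'$ be $b$ pushed along $a$ over $y_0$, and let $d$ follow $b$ up to the crossing and then $a$. Replacing $b$ by $d$, and then $d$ by $b'$, is a homotopy in $T_I$ that removes one crossing. Eventually the sphere lies in the star of $a$.

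(B) Grade the augmented chain complex $C(I')$ of $T_{I'}$ by the number of tethers. The cellular complex of $D_I$, shifted by $|I|$, is $C(I)/\sum_{I'\subsetneq I}C(I')$. It is resolved by the complexes $C(I')$, $I'\subset I$, shifted by $|I\setminus I'|$. The term $I'=\emptyset$ gives $\ZZ$ in degree $|I|$. By (A), the other terms have no homology below degree $m$.
\end{proof}

For a surface in $Z_I$, the separatrices inside the caps of $I$ form a cell $\theta$ of $D_I$. Let $Z^\theta$ be the set of surfaces with a given $\theta$, and put $\bar Z^\theta=\bigcup_{\theta'\supset\theta}Z^{\theta'}$. Locally, $\bar Z^\theta$ is given by linear equations and inequalities between the values $c_y$ on each rim. So it is a closed subpolyhedron of $Z_I$ and a manifold with boundary, with interior $Z^\theta$. These subpolyhedra form a locally finite family, and those containing a given point are indexed by the faces of one cell. Hence
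\begin{equation}\label{eq:hoc}
Z_I\sim\hocolim_{\theta\in D_I}\bar Z^\theta,\qquad \bar Z^\theta\sim Z^\theta .
\end{equation}
For admissible $I$, define the datum $X/\theta$ as follows. Contract the tethers at each $x\in I$ to a point, give it the order $\sum k_y-1$, where $y$ runs over their ends, and restrict $\xi$. Then forget the points of order $0$.

\begin{Lem}\label{lem:coll}
{\rm(A)} If $I$ is not admissible, then $Z_I=\emptyset$. If $I$ is admissible and $X/\theta$ has a saddle, then contraction of the caps gives a weak equivalence $Z^\theta\to\cZ(X/\theta)$, so that $Z^\theta\sim Z(X/\theta)$.

{\rm(B)} Suppose that $\theta$ has just one tether at $x$, ending at a simple saddle $y$, and that $\theta'$ is obtained by adding a second tether at $x$. Then $\bar Z^{\theta'}\subset\bar Z^\theta$ is a homotopy equivalence.
\end{Lem}

\begin{proof}
(A) Contract each closed cap of $I$ to a point, keeping for the moment the points of order $0$. The level graph becomes a graph as in \S\ref{sec:Z}, Step 2. Above its highest level there is a sink, and below its lowest level there is a source, so $I$ is admissible. The perturbations $\tau_\bc$ that stay in $Z^\theta$ are those with $\bc$ constant on each rim of $I$, and they commute with the contraction.

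To undo the contraction at a point of order $k$, we insert a circle through the tethered saddles and give $2k_y$ consecutive half-edges to each $y$. Up to isotopy, the ways of doing this compatibly with the coorientation form a $\ZZ$-torsor. A generator twists a collar of the inserted disc through the angle $2\pi/(k+1)$. Rotation through $\varphi$ multiplies the field $\bar z^k$ by $e^{i(k+1)\varphi}$, so the generator adds one full turn of the field across the collar. The formal gradients with a given restriction differ exactly by such turns: they form a torsor over $\ker(H^1(M,P)\to H^1(M,P\setminus I))=\ZZ^I$. So exactly one set of choices gives $\xi$. Thus the contraction is an isomorphism of posets of types, and Lemma \ref{lem:types}(A) applies. Finally, forgetting a point of order $0$ is a bundle whose fibre is the universal covering of a punctured surface, which is contractible.

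(B) Say that $x$ is a sink, and let $y'$ be the end of the new tether. Raising $c_y$ slightly gives a map $Z^{\theta'}\to Z^\theta$, homotopic in $\bar Z^\theta$ to the inclusion. On the level of $y'$, this joins the two edges of the rim to the other two half-edges at $y$. Up to isotopy, the result is the graph obtained by contracting the rim. So the map commutes with the equivalences of (A) to $\cZ(X/\theta)=\cZ(X/\theta')$.
\end{proof}

\begin{Not}\label{not:YS}
Let $\cT$ be the Teichm\"uller space of $(M,P)$. Define $\cY$ and its open subset $\cY_I$ like $Z$ and $Z_I$, but with no condition on the zeros or on $\xi$, and modulo isotopies fixing only $P$. The function $f$ is determined by its residues up to a constant, so $\cY$ is the product of $\cT$ and a convex set. Let $\cS$ be the space of triples: a point of $\cT$, an effective divisor of degree $q$ on the punctured surface, and a formal gradient for this divisor. Then
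$$
\cS\approx\cT\times\widetilde{\Sym}{}^q\,\Sigma,
$$
where the tilde denotes the covering with group $H_1(\Sigma)$. By \cite{Ong}, $\Sym^k\Sigma$ is homotopy equivalent to the $k$-skeleton of the torus $(S^1)^{q+1}$. So $\cS$ is $(q-1)$-connected. The superscript $1$ will denote the locus of simple zeros. Put $K=\pi_1(\cS^1)$.
\end{Not}

The natural map $\cY\to\cS$ is transverse to the stratification by the orders of the zeros. Indeed, near a zero of order $k$ we can replace the primitive $z^{k+1}$ of $\omega$ by $z^{k+1}+\lambda_{k-1}z^{k-1}+\dots+\lambda_1z$ and reglue the disc by matching the primitives (compare the breaking up of a zero in \cite{KZ}). This preserves the periods over closed curves, and the $\lambda_i$ are normal coordinates to the stratum.

Each component of a stratum of $\cS$ is the quotient of the contractible Teichm\"uller space of $(M,P\cup Y)$ by a free action of the stabilizer of $\xi$ in the braid group. Its preimage in $\cY_I$ is the quotient of $Z_I(X)$ by the same group. So the homotopy fibre over this component is $Z_I(X)$.

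\begin{Lem}\label{lem:coinv}
Let $X$ be simple, $I\subset P$ and $-1\le e\le q-2$. Suppose that $Z_I(X)$ is $(e-1)$-acyclic, and that $Z_I(X')$ is $(e-d)$-acyclic for each datum $X'$ with the same poles and $q-d$ saddles, $d\ge1$. Then the group of coinvariants $\tH_e(Z_I(X))_K$ injects into $\tH_e(\cY_I)$.
\end{Lem}

\begin{proof}
By the Serre spectral sequence, the coinvariants equal $H_{e+1}(\cS^1,\cY^1_I)$. For the same reason, over a stratum with $q-d$ zeros the relative homology vanishes in degrees $\le e-d+1$. This stratum has codimension $2d$, and $e-d+1+2d\ge e+2$. Adding the strata in turn and using the Thom isomorphism, we get $H_{e+1}(\cS^1,\cY^1_I)\cong H_{e+1}(\cS,\cY_I)$. The last group injects into $\tH_e(\cY_I)$ because $\tH_{e+1}(\cS)=0$.
\end{proof}

\begin{Sta}\label{sta:cancel}
Let $I\ne\emptyset$ be admissible and $l\ge0$. Suppose that $Z(X')$ is $(m'-2-l)$-connected for every datum $X'$ on $M$ with poles $P\setminus I$, where $m'$ is its number of saddles. Then $Z_I(X)$ is $e$-acyclic, where $e=m-1-|I|-l$. If $|I|=1$, it is $e$-connected.
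\end{Sta}

\begin{proof}
{\it Step 1.} We may assume that $e\ge-1$. For a cell $\theta$ of $D_I$, let $\nu$ be the number of contracted points of positive order. Then $X/\theta$ has $m-|\theta|+\nu$ saddles, so $\bar Z^\theta$ is $(e-\dim\theta+\nu-1)$-connected. (If $X/\theta$ has no saddles, this number is less than $-1$.) We have $\nu\ge1$ unless $\theta$ is a vertex with all its tethers ending at simple saddles. By \eqref{eq:hoc} and Lemmas \ref{lem:fib} and \ref{lem:teth}, $Z_I$ is $(e-1)$-acyclic, and $\tH_e(Z_I)$ is generated by the groups $\tH_e(\bar Z^\theta)$ of the vertices with $\nu=0$. If $|I|=1$ and $e\ge1$, the groups $\pi_1(\bar Z^\theta)$ of these vertices normally generate $\pi_1(Z_I)$.

{\it Step 2.} Suppose that $X$ has a multiple saddle. To a vertex $\theta$ with $\nu=0$ add a tether to this saddle. We get an edge of $D_I$ whose other vertex $\theta''$ has $\nu=1$. By Lemma \ref{lem:coll}(B), the map $\bar Z^\theta\to Z_I$ factors up to homotopy through the $e$-connected space $\bar Z^{\theta''}$. This proves the statement for $X$.

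From now on $X$ is simple. By Steps 1 and 2, Lemma \ref{lem:coinv} applies.

{\it Step 3. The set $\cY_I$ is nonempty. If $e\ge0$ and $\theta$ is a vertex, then every compact family in $Z^\theta$ is null-homotopic in $\cY_I$.}

Let $\cY'$ be the contractible space of functions $f$, over the points of $\cT$, with poles only at $P\setminus I$ and with the prescribed signs. Choose a continuous section $f^0$ of $\cY\to\cT$. We claim that $f_t=f+tf^0$ lies in $\cY_I$ for small $t>0$, locally uniformly in $f\in\cY'$. About each $x\in I$ take small discs $\Delta'\Subset\Delta$ such that $df$ has no zeros on the closed annulus between them. By the argument principle, $df_t$ has a zero in $\Delta'$, so the rim of $x$ meets $\Delta'$. The rim has flat length $O(t)$, so it cannot cross the annulus. Hence the closed cap lies in $\Delta$, and the claim follows from \eqref{eq:cap}. For a suitable continuous function $\varepsilon>0$, we obtain a map to $\cY_I$ from the contractible space $\{(f,t):0<t<\varepsilon(f)\}$.

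If $e\ge0$, then $X/\theta$ has a saddle. Represent the given family by a compact family of functions $f$ in $Z(X/\theta)$, with $I$ kept as a set of regular marked points. For small $t$, the function $f_t$ has exactly one saddle in each $\Delta$. It defines a point of $Z^\theta$, the twist about $\partial\Delta$ being fixed by $\xi$ as in Lemma \ref{lem:coll}. After contraction of the caps, the level sets in $\Delta$ are single arcs. So the image of $f_t$ in $\cZ(X/\theta)$ is the type of $f+t\chi f^0$, where $\chi$ vanishes near $I$ and equals $1$ outside the discs. This type is $\ge$ the type of $f$, and pointwise comparable maps to a poset are homotopic. Thus the family $f_t$ is homotopic in $Z^\theta$ to the given one, and it is null-homotopic in $\cY_I$.

By Lemma \ref{lem:coinv}, we conclude that $\tH_e(Z_I)_K=0$. This settles the case $e=-1$.

{\it Step 4. If $e\ge0$, then $K$ acts trivially on $\tH_e(Z_I)$.}

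The complex $D_I$ is connected. By Lemma \ref{lem:coll}(B), all maps from edges to vertices in \eqref{eq:hoc} are homotopy equivalences. So $\tH_e(Z^{\theta'})\to\tH_e(Z_I)$ is onto for each single edge $\theta'$.

Since $q\ge2$, the space $\cS$ is simply connected, and $K$ is generated by meridians of the stratum with one double zero. A meridian $\gamma$ determines a datum $X^*$ with a double saddle $y^*$. As $|I|\le q-1$, there is a vertex $\theta^*$ of $D_I(X^*)$ with a tether to $y^*$. Put $V=Z^{\theta^*}(X^*)$. On a surface in $V$, write the primitive of $\omega$ near $y^*$ as $\pm z^3$, with the positive real axis in the cap. Replacing $z^3$ by $z^3+\lambda z$, with $\lambda\ne0$ small, gives a map
\begin{equation}\label{eq:mer}
V\times S^1\to\cY^1_I,
\end{equation}
in which the circles are meridians lying over $\gamma$. For $\lambda>0$ both new saddles lie on the rim, and we get a map $V\to Z^{\theta'}$ for some edge $\theta'$. This map commutes with contraction of the caps, so it is a homotopy equivalence. By \eqref{eq:mer}, the map $V\to Z_I$ is homotopic to its translate by $\gamma$. Hence $\gamma$ acts trivially on $\tH_e(Z_I)$.

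Steps 3 and 4 give $\tH_e(Z_I)=0$.

{\it Step 5.} It remains to prove that $\pi_1(Z_I)=1$ if $|I|=1$ and $e\ge1$. For $e\ge2$ this follows from Step 1. Let $e=1$. Over the $1$-skeleton of $D_I$, the colimit \eqref{eq:hoc} is a fibration up to homotopy. So the image of $\pi_1(V)$ in $\pi_1(Z_I)$ is normal, and by Step 1 it is the whole group. By \eqref{eq:mer}, some meridian centralizes the normal subgroup $\pi_1(Z_I)$ of $\pi_1(\cY^1_I)$.

Since $q\ge3$, the stratum of $\cS$ with one double zero is connected. By Step 2, so is its preimage in $\cY_I$. Hence all meridians in $\pi_1(\cY^1_I)$ are conjugate, and they all centralize $\pi_1(Z_I)$. They generate a subgroup that maps onto $K$. So the quotient by this subgroup, which is $\pi_1(\cY_I)$, is the image of $\pi_1(Z_I)$, and is trivial by Step 3. Thus $\pi_1(Z_I)$ is central in $\pi_1(\cY^1_I)$. It is therefore equal to $H_1(Z_I)=0$.
\end{proof}

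\section{Cutting off the lowest saddles}\label{sec:stars}

\begin{Def}
A \emph{star} with \emph{centre} $y\in Y$ is a union of $k_y+1$ arcs from sources to $y$, disjoint except at their ends. A \emph{system of stars} $\sigma$ is an isotopy class of a family of stars that meet only at sources, have connected complement, and are the incoming separatrices of their centres for some field in $\xi$ with standard saddles. These systems form a simplicial complex $A^{\rm all}$. A star with a simple centre is a \emph{handle}. The systems of handles form a subcomplex $A^1$.

The datum $X_\sigma$ is obtained by removing a regular neighbourhood of $P^-\cup\sigma$ and filling each boundary circle with a disc containing one source. Let $Z_{\sigma,I}\subset Z_I$ be the open set where $\sigma$ is formed by separatrices and no centre of $\sigma$ lies on a rim of $I$. If $\sigma\ne\emptyset$, we always take $I\subset P^+$.
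\end{Def}

The formal gradient of $X_\sigma$ is well defined, because $H^1(M,P\cup\sigma)\to H^1(M,P)$ is injective.

\begin{Lem}\label{lem:star}
If $|\sigma|<m$, then $Z_{\sigma,I}\sim Z_I(X_\sigma)$.
\end{Lem}

\begin{proof}
Move the values at the centres linearly to the common level lying $1$ below the lowest of the other saddles. This does not affect the rims of $I$. Cut the surface halfway between these two levels, and extend the cylinders of the upper part downwards to infinity. We get a point of $Z_I(X_\sigma)$. The level graph of the lower part is determined by $\sigma$, and each of its edges borders exactly one of the cut cylinders. To recover the surface, we choose real twists and positive lengths of these edges, with a prescribed sum along each cylinder. So the map is a bundle with convex fibres.
\end{proof}

\begin{Lem}\label{lem:A}
Let $p=1$ and $j\le g$. If $X$ has at least $2j$ simple saddles, then $A^1$ is $(j-2)$-connected.
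\end{Lem}

\begin{proof}
{\it Step 1} (compare \cite{Har}). Let $S$ be a compact connected oriented surface and $V\subset S$ a nonempty finite set. Contract each boundary circle to a point to get $(\bar S,\bar V)$, and put $\rho=\dim H_1(\bar S,\bar V;\ZZ/2)$. A system of disjoint arcs with ends in $V$ has connected complement exactly when their classes are independent. We claim that the complex $L$ of such systems is $(\rho-2)$-connected.

Let $\Omega$ be the poset of arc systems whose classes span. It is contractible, by induction on $\rho$. For $\rho=0$ it has the least element $\emptyset$. For $\rho>0$, Hatcher's surgery flow \cite{Hat} deforms the complex of all arc systems into the star of a nonseparating arc $a$. It replaces each arc by pieces whose classes add up to the class of that arc. So it deforms $\Omega$ into the subposet of systems containing $a$, which is the poset $\Omega$ of the cut surface. By cutting again, the elements of $\Omega$ that contain a given simplex of $L$ form a contractible poset. Hence $L$ is the homotopy colimit over $\Omega$ of the complexes of independent subsystems. These are matroid complexes of rank $\rho$, so they are $(\rho-2)$-connected. The claim follows.

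Now let $L$ be this complex for the loops at the source, with the sinks and multiple saddles as holes and the simple saddles forgotten. It is $(2g-2)$-connected, and the link of a system of $i$ loops is $(2g-i-2)$-connected. There is a forgetful map $A^1\to L$, injective on each simplex.

{\it Step 2.} Let $b$ be one loop of a system in $L$. We work in $M$, or in $M$ cut along some other loops of the system, and suppose that $N$ simple saddles lie in the interior. A \emph{lift} of $b$ is an isotopy class, relative to the saddles, of an arc that becomes isotopic to $b$ when the simple saddles are forgotten. It may pass through $k\ge0$ of them. The lifts are the $k$-cubes of a cube complex, in which faces are obtained by pushing the arc off saddles. This complex is dual to the stratification of the universal covering of the configuration space of $N$ points according to which points lie on $b$. The covering is contractible. So are its strata, since their images are aspherical and $\pi_1$-injective. Hence the cube complex is contractible.

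A vertex has a winding number $w\in\frac12+\ZZ$ with respect to $\xi$. Pushing the arc across a simple saddle changes $w$ by $1$ or $-1$, according to the side. So $w$ extends affinely over the cubes. A lift through one saddle is a handle exactly when its two faces have $w=\pm\frac12$. The ascending and descending links of a vertex are the complexes of tethers from one side of the arc, so they are $(N-2)$-connected by Lemma \ref{lem:teth}. By the Morse lemma \cite[\S2]{BB}, the cube complex is obtained, up to homotopy, from the level set $B(b)=\{w=0\}$ by coning off such links. Thus $B(b)$ is $(N-2)$-connected. Its vertices are the handles over $b$.

{\it Step 3.} For a system $\bb$ of $i$ loops, define $B(\bb)$ in the same way, using disjoint lifts and setting all $i$ winding numbers equal to zero. A cell whose lifts pass through $k_1,\dots,k_i$ saddles has dimension $\sum(k_t-1)$. We claim that $B(\bb)$ is $(N-i-1)$-connected. Project it to $B(b)$, where $b\in\bb$. Over a cell of dimension $k-1$, the fibre is the analogous complex for $i-1$ loops and $N-k$ saddles. By induction it is $((N-i-1)-(k-1))$-connected, and the claim follows from Lemma \ref{lem:fib}.

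{\it Step 4.} Let $i\le j$ and $N\ge2j$, so that $B(\bb)$ is $(i-1)$-connected. For each handle over a loop of $\bb$, take the subcomplex of $B(\bb)$ where the lift of that loop is this handle. The union of these subcomplexes contains the $(i-1)$-skeleton, so it is $(i-2)$-connected. Several of them intersect exactly when their handles form a system, and the intersection is then $(N-i-1)$-connected by Step 3. So the nerve is the preimage of the simplex $\bb$ in $A^1$. When all nonempty intersections are $(i-2)$-connected, the union and the nerve have the same homotopy groups in degrees $\le i-2$ \cite[Theorem 6]{Bj}. Hence this preimage is $(i-2)$-connected.

Finally, we apply Quillen's theorem \cite[Theorem 9.1]{Q} to the $(j-1)$-skeleta of $A^1$ and $L$. It says that the source of the map is $(j-2)$-connected provided that the target is, and that each simplex of the target with $i$ vertices has a $(j-i-2)$-connected link and an $(i-2)$-connected preimage. We have checked these conditions.
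\end{proof}

\section{Three approximations of the manifold $Z$}\label{sec:res}

Choose a set $P_0\subset P$ and a complex $A$ of systems of stars. Let $\mathcal I$ be the simplicial complex of admissible subsets of $P_0$, and put
$$
W=\hocolim_{(\sigma,I)\in A*\mathcal I}Z_{\sigma,I}.
$$
The simplex $(\sigma,I)$ of the join has dimension $|\sigma|+|I|-1$.

\begin{Sta}\label{sta:res}
In each of the following cases the natural map $W\to Z$ is onto on $\tH_j$ for $j<h$, and onto on $\pi_1$ if $h\ge2$:

{\rm(a)} $P_0=P$, $A=\emptyset$, and $h=m-2g$;

{\rm(b)} $p=1$, $P_0=P^+$, $A=A^1$, and $h=m-g$;

{\rm(c)} $r\ge2$, $P_0$ consists of one sink, $A=A^{\rm all}$, and $h=m-r+1$.
\end{Sta}

We need an elementary fact.

\begin{Lem}\label{lem:hyp}
Let $E$ be a finite family of nonempty subsets of an $r$-element set. Call $S\subset E$ connecting if the equivalence relation it generates has one class. Give $S$ the degree $|E|-|S|$. The chain complex spanned by the connecting $S$, whose differential adds one element with the usual signs, has no homology below degree $|E|-r+1$.
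\end{Lem}

\begin{proof}
If $E$ contains a singleton, the complex is acyclic. This and the case $E=\emptyset$ settle $r=1$. If $r\ge2$ and there is no singleton, order $E$ and filter by the first element of $S$. Each quotient is the complex for the later elements, with the first one contracted to a point. By induction it has homology only where $|S|\le1+(r-2)$.
\end{proof}

\begin{proof}[Proof of Statement \ref{sta:res}]
{\it Step 1 (reduction to one separatrix graph).} Let $\cP$ be the set of $u\in\RR^{P_0}$ that are positive on sinks and negative on sources. We regard $u$ as giving finite values at these poles. A separatrix with an end in $P_0$ is \emph{tight} if $(\bc,u)$ takes equal values at its ends. Let $\bar Z\subset Z\times\cP$ be the set where $(\bc,u)$ is nondecreasing along all separatrices with an end in $P_0$, and each saddle has at most one tight separatrix. Locally $\bar Z$ is given by linear inequalities. It is a manifold with boundary, whose boundary is the set where some separatrix is tight. The projection $\bar Z\to Z$ is a homotopy equivalence.

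Let $\bar Z_\sigma\subset\bar Z$ be the open set where $\sigma$ is formed by separatrices and no centre has a tight separatrix. Let $\bar Z_{\sigma,I}\subset\bar Z_\sigma$ be the closed subpolyhedron where each pole of $I$ has a tight separatrix. It projects into $Z_{\sigma,I}$, and it is empty if $I$ is not admissible. Put $\bar W=\hocolim\bar Z_{\sigma,I}$. It suffices to prove that $H_j(\bar Z,\bar W)=0$ for $j<h$, with arbitrary local coefficients.

By the Mayer--Vietoris argument, these groups are computed by the total complex
$$
\textstyle\bigoplus_\sigma C_*(\bar Z_\sigma,\partial\bar Z_\sigma)[|\sigma|],
$$
where $\sigma$ may be empty. The shift $[k]$ raises homological degrees and lowers cohomological degrees by $k$. We pass to compactly supported cohomology by Poincar\'e--Lefschetz duality, which is natural for open inclusions, and filter by the separatrix graph $G$. The part of $\bar Z_\sigma$ with graph $G$ has codimension $s$. It is the product of an open orthant of widths and a convex set $O_\sigma\subset O_G\times\cP$. So it suffices to prove, for each $G$ and with constant coefficients, that
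\begin{equation}\label{eq:CG}
H_j(\mathcal C_G)=0\ \mbox{ for }j<h-s,\qquad \mbox{where }\ \textstyle\mathcal C_G=\bigoplus_{\sigma\subset G}C_*(O_\sigma,\partial O_\sigma)[|\sigma|].
\end{equation}

Call a saddle \emph{minimal} if all its incoming separatrices start at sources. There are at least $m-s$ minimal saddles. The stars of some of them have connected complement exactly when the sinks, the other saddles and their outgoing separatrices form a connected graph.

{\it Step 2 (case {\rm(c)}).} Let $P_0=\{x\}$. Let $T$ be the set of saddles from which there is exactly one directed path to $x$ in $G$, this path being a single edge. Only these edges can be tight, and any set of them can be tight together. So $\partial O_\sigma$ is empty if all saddles of $T$ are centres of $\sigma$, and is contractible otherwise. Thus $\mathcal C_G$ reduces to the complex spanned by the $\sigma$ whose centres include $T$. If there are such $\sigma$, apply Lemma \ref{lem:hyp}. Its ground set is the set of components of the graph formed by the sinks, the nonminimal saddles and their outgoing separatrices; there are at most $r$ of them. Each minimal saddle outside $T$ gives the subset of components that it reaches. We find that $\mathcal C_G$ has no homology below degree $(m-s)-r+1$, which is \eqref{eq:CG}.

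{\it Step 3 (sheaves on $\cP$).} A \emph{block} $\Gamma$ is a connected component of the graph formed by the saddles and the $s$ edges between them. Let $\beta$ be the number of blocks that are trees; then $\beta\ge m-s$. The edges from $\Gamma$ to sinks are its \emph{upper corners}, and the edges from sources to $\Gamma$ are its \emph{lower corners}. Put $k_\Gamma=\sum_{y\in\Gamma}k_y$. A tree block has $k_\Gamma+1$ corners of each kind, and they alternate around a disc neighbourhood of it. Any other block has at most $k_\Gamma$ corners of each kind. We identify $\cP$ with a vector space by the coordinates $\log|u_x|$. The \emph{value} of a corner at $x\in P_0$ is this coordinate.

The fibre of $O_\sigma$ over $u\in\cP$ is a product, over the blocks, of convex sets $Q_{\Gamma,\sigma}(u)\subset\RR^\Gamma$ with nonempty interior. Let $\cF_{\Gamma,\sigma}$ be the derived direct image with compact supports of $\ZZ[|\Gamma|]$ from the total space of $Q_{\Gamma,\sigma}$ to $\cP$, where $|\Gamma|$ is the number of saddles. We write $\cF_\Gamma$ if $\Gamma$ contains no centre. By duality and the K\"unneth formula,
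\begin{equation}\label{eq:F}
H_j(\mathcal C_G)=H_c^{|P_0|-j}(\cP;\cF),\qquad\textstyle\cF=\bigoplus_\sigma\bigl(\bigotimes_\Gamma\cF_{\Gamma,\sigma}\bigr)[|\sigma|],
\end{equation}
with derived tensor products and with $\cF$ again a total complex. The cohomology sheaves of $\cF_{\Gamma,\sigma}$ lie in degrees $\le0$. They are constant on each set where the weak order of the values is fixed on the upper corners of $\Gamma$ and on its lower corners, as one sees by reparametrizing $\RR$. We say that a complex with this constancy property \emph{belongs to} $\Gamma$.

Let $B$ be a set of corners of $\Gamma$ of one kind, with poles in $P_0$. Let $U_B\subset\cP$ be the open set where the least value among all corners of $\Gamma$ of this kind is attained only once, and in $B$. Over $U_B$, making that corner tight defines a facet of $Q_\Gamma(u)$. The interiors of the $Q_\Gamma(u)$ together with these open facets form an open subset of the total space. An open cell with one open facet has $H_c^*=0$, and the complement of this open subset has fibres of dimension $<|\Gamma|$. So there is an exact triangle
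\begin{equation}\label{eq:tri}
\ZZ_{\cP\setminus U_B}\to\cF_\Gamma\to\cF'_\Gamma,
\end{equation}
where $\cF'_\Gamma$ belongs to $\Gamma$ and has cohomology in degrees $\le-1$. To bound the degrees of $H_c^*$, we may replace a factor by each of the outer terms of \eqref{eq:tri}, and we may split a support into locally closed pieces.

{\it Step 4 (case {\rm(a)}).} Here $\cF=\bigotimes\cF_\Gamma$. By \eqref{eq:F}, it suffices to show that $H_c^j(\cP;\cF)=0$ for $j>n-\beta+2g$.

A \emph{chord} of a tree block is a pair of corners of the same kind, joined through the disc neighbourhood of the block. It has a class in $H_1(M,P^+;\RR)$ or in $H_1(M,P^-;\RR)$. We process the tree blocks one at a time, reducing to products in which each processed factor has one of two forms:
\begin{itemize}
\item[(i)] a complex in degrees $\le-1$ that belongs to the block;
\item[(ii)] the constant sheaf on a set defined by the order of the values on the corners of one kind, on which the two ends of a \emph{chosen} chord of this kind have equal values.
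\end{itemize}
We keep the classes of the chosen chords of each kind linearly independent.

Let $\Gamma$ be the next block. Call a chord of $\Gamma$ \emph{dependent} if its class lies in the span of the chosen chords of its kind. If there is none, use \eqref{eq:tri} with $B$ the set of all upper corners. On $\cP\setminus U_B$ the least value is attained at least twice. Splitting this set according to the corners that attain it gives factors of form (ii).

Otherwise choose a dependent chord $a$ and a side of it containing as few corners as possible. Say that $a$ is upper, and let $B$ be the set of lower corners on that side. There are lower corners on both sides of $a$, and no chord within $B$ is dependent. In \eqref{eq:tri}, the set $\cP\setminus U_B$ is the union of the closed set
$$
Q=\{\mbox{the least value on the lower corners is attained at some corner outside }B\}
$$
and of the set where this value is attained only in $B$ and at least twice. The second set gives factors of form (ii).

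We claim that $Q$ contributes nothing. The chord $a$, minus a combination of chosen upper chords, bounds a real $2$-chain. Its multiplicities at the sources form a vector $v\in\RR^{P^-}$. This vector is constant on the lower corners of every block, except for $\Gamma$ and the blocks with a chosen upper chord. The factors of the latter do not involve lower corners. On the lower corners of $\Gamma$, the vector $v$ takes one value on $B$ and a different value outside $B$. So, on each line in the direction $v$, the cohomology sheaves of the product are constant sheaves on a closed half-line, extended by zero. These have $H_c^*=0$, which proves the claim.

At the end there are $\beta_1$ factors of form (i) and $\beta_2=\beta-\beta_1$ chosen chords. The combinations of chosen chords with zero boundary form two subspaces of $H_1(M;\RR)$, one for each kind. They are orthogonal for the intersection form, because upper and lower chords of different blocks are disjoint. So their dimensions add up to at most $2g$. Hence the equations in (ii) have rank at least $\beta_2-2g$, and the support of the product has dimension at most $n-\beta_2+2g$. The product lies in degrees $\le-\beta_1$, and the required bound follows.

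{\it Step 5 (case {\rm(b)}).} It suffices to show that $H_c^j(\cP;\cF)=0$ for $j>r+g-\beta$.

Let $E$ be the set of blocks consisting of one simple saddle, regarded as edges on the vertex set $P^+$. The factor of such a block is $\ZZ$ if it is a centre. Otherwise it is the constant sheaf on the subspace where its two ends have equal values. Filter $\cF$ by the set $\sigma_0$ of centres outside $E$ and by the partition $\Pi$ of $P^+$ into the components of the edges that are not centres. Whether the complement of $\sigma$ is connected depends only on $(\sigma_0,\Pi)$.

Let $\Lambda$ be the subspace of vectors constant on the classes of $\Pi$. Put $r'=\dim\Lambda$ and $a=|E|-r+r'\ge0$. By Lemma \ref{lem:hyp}, applied in each class of $\Pi$, the graded piece is the tensor product of a constant complex in degrees $\le-a$ with
$$
\textstyle\cF^0=\ZZ_\Lambda\otimes\bigotimes_{\Gamma\notin E}\cF_{\Gamma,\sigma_0}[|\sigma_0\cap\Gamma|].
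$$

Process the tree blocks $\Gamma\notin E$ in turn; they have $k_\Gamma\ge2$. If $\Gamma$ contains a centre, its factor has form (i). If not, use \eqref{eq:tri} with $B$ the set of all upper corners. The term $\cF'_\Gamma$ has form (i), and we split $\cP\setminus U_B$ as follows. Call two corners equivalent if their values agree on the subspace of $\Lambda$ given by the equations imposed so far. List the classes, putting those with more than one element first, and let $w_1,w_2,\dots$ be their values. Let $i$ be the first index at which the least value is attained.
\begin{itemize}
\item If the $i$th class has more than one element, we get a piece with no new equation and with $i-1$ strict inequalities. Since $2i\le k_\Gamma+1$ and $k_\Gamma\ge2$, we have $i-1\le k_\Gamma-2$.
\item Otherwise we also fix the second index $i'$ at which the least value is attained. We get a piece with one new equation and with $i'-2\le k_\Gamma-1$ strict inequalities.
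\end{itemize}
In both cases the remaining conditions are the weak inequalities $w_t\ge w_i$.

Consider one of the resulting products, with $\beta_1$ tree factors of form (i) and $\nu$ new equations. By the dimension of its support, $H_c^j\ne0$ implies
\begin{equation}\label{eq:b1}
j\le r'-\nu-\beta_1 .
\end{equation}
For a second bound, list the following linear functions: those in the strict inequalities, and, for each block that has a factor of form (i) or is not a tree, at most $k_\Gamma$ differences that span all differences of its values. Let $\rho$ be the length of the list. Add one coordinate function and consider the resulting map $\Lambda\to\RR^{\rho+1}$. On each fibre of this map, the cohomology sheaves of the product are constant sheaves on a closed convex polyhedron. This polyhedron contains no line. Indeed, the direction of a line would be constant on the classes of $\Pi$ and on the corners of each $\Gamma\notin E$. As the complement of $\sigma$ is connected, it would be constant on $P^+$, and hence zero. A closed convex polyhedron without lines has $H_c^j=0$ for $j>0$. So $H_c^j\ne0$ also implies
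\begin{equation}\label{eq:b2}
j\le\rho+1-\beta_1 .
\end{equation}

Each tree block outside $E$ contributes at most $k_\Gamma-2$ to $\rho-\nu-2\beta_1$, and each block that is not a tree contributes at most $k_\Gamma$. Adding \eqref{eq:b1} and \eqref{eq:b2} and using $q+1=r+2g$, we find that $H_c^j(\cP;\cF^0)\ne0$ implies
$$
2j\le r'+1+(q-|E|)-2(\beta-|E|)=2(r+g-\beta)+a .
$$
The constant factor lowers degrees by at least $a$, so the required bound follows.
\end{proof}

\section{The lower bound $\kappa\ge q-1-\ell$}\label{sec:lower}

By \eqref{eq:l}, the function $\ell(g,\mu)$ is nondecreasing in $\mu$ and strictly increasing in $g$, and $\ell\le g+\max(0,\mu-2)$. Moreover, either $\ell=\max(0,2g-1)$, or else $g\ge2$ and $\ell\ge\mu-2$. Indeed, in the second case $g-2\ge\ell-g\ge\mu/2-2$.

\begin{proof}[Proof of Statement \ref{sta:main}]
We use induction on $q$, for all genera at once. For a given $q$ we treat the simple data last. Put $c=m-2-\ell$; we may assume that $c\ge-1$. By the Hurewicz theorem, we must show that $Z$ is $c$-acyclic, and simply connected if $c\ge1$. Consider the condition
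\begin{itemize}
\item[$(*)$] $Z_{\sigma,I}$ is $(c+1-|\sigma|-|I|)$-acyclic, and is $c$-connected if $|\sigma|+|I|=1$.
\end{itemize}
Let $\ell_\sigma$ be the value of $\ell$ for $X_\sigma$. By induction, Lemma \ref{lem:star} and Statement \ref{sta:cancel}, condition $(*)$ holds if $I\ne\emptyset$ and $\ell_\sigma\le\ell$. It also holds if $I=\emptyset$ and $\ell_\sigma<\ell$. Stars are used below only when $\ell\ge2$, and then $(*)$ is vacuous for $|\sigma|=m$.

{\it Case 1: $\ell=\max(0,2g-1)$.} Use Statement \ref{sta:res}(a), where $h>c$. Condition $(*)$ holds for all simplices. The complex $\mathcal I$ is the join of the boundaries of the simplices on $P^-$ and $P^+$, so $\mathcal I=S^{n-3}$. If $g=0$ or $m<q$, then $c\le n-4$. By Lemma \ref{lem:fib}, $W$ is $c$-connected, and hence so is $Z$.

If $g\ge1$ and $m=q$, then $c=n-3$, and $\tH_j(W)$ injects into $\tH_j(S^{n-3})$ for $j\le c$. So $Z$ is $(c-1)$-acyclic. The group $K$ acts on $W$ and trivially on $\mathcal I$. Hence it acts trivially on $\tH_c(W)$ and on its quotient $\tH_c(Z)$. Since $\cY$ is contractible, Lemma \ref{lem:coinv} with $I=\emptyset$ gives $\tH_c(Z)=0$. If $c\ge1$, then $\pi_1(W)$ injects into $\pi_1(S^{n-3})$. So $\pi_1(Z)$ is cyclic, and therefore trivial.

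In the remaining cases $g\ge2$ and $\ell\ge\mu-2$. Replacing $f$ by $-f$ interchanges $p$ and $r$.

{\it Case 2: $p=1$.} Here $\ell=g$. Use Statement \ref{sta:res}(b), where $h>c$. Let $\sigma\ne\emptyset$, and let $X_\sigma$ have genus $g'$ and $p'$ sources. The neighbourhood of $\sigma$ and its complement are connected and meet along $p'$ circles, and $\sigma$ contains a nonseparating loop. So $g-g'\ge\max(1,p'-1)$, whence $\ell_\sigma\le g'+\max(0,p'-2)<g$. Thus $(*)$ holds for all simplices.

Put $d=q-m$. There are at least $q-2d\ge2(g-d)$ simple saddles, so $A^1$ is $(g-d-2)$-connected by Lemma \ref{lem:A}. Since $\mathcal I=S^{r-2}$, the join $A^1*\mathcal I$ is $(g-d+r-3)$-connected, and $g-d+r-3=c$. By Lemma \ref{lem:fib}, $W$ is $c$-connected, and hence so is $Z$.

{\it Case 3: $2\le r\le p$.} Use Statement \ref{sta:res}(c); here $h>c$ because $\ell\ge r-2$. The complex $A^{\rm all}*\mathcal I$ is a cone. Each $X_\sigma$ has $r$ sinks, so $\ell_\sigma\le\ell$. If $\sigma$ contains a cycle, the genus drops and $\ell_\sigma<\ell$. So $(*)$ can fail only for $I=\emptyset$ and $\sigma$ in the subcomplex $A'$ of forests. Let $W'\subset W$ be the part over $A'$.

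Order the sources, and let $x_0$ be the first one. Let $W''$ be the homotopy colimit of the $Z_I$ over the full simplex on $P^-\setminus\{x_0\}$. It is $c$-connected by Statement \ref{sta:cancel} and Lemma \ref{lem:fib}. We claim that $W'\to Z$ factors through $W''$ up to homotopy.

A point of $W'$ is a surface together with barycentric weights $t_y$ on the centres of a forest. Choose values $u_x$ at the sources, continuously in the surface, that increase in the given order and are less than $0$ and than all $c_y$. The star of $y$ has at least two arcs, and they start at distinct sources. Let $x(y)\ne x_0$ be the last of these. Lower $c_y$ linearly to
$$
c_y+\frac{t_y}{\max_{y'}t_{y'}}\,(u_{x(y)}-c_y).
$$
At the end each centre of greatest weight has exactly one tight separatrix, and there are no other tight separatrices. So we reach the boundary of the manifold $\bar Z$ of \S\ref{sec:res}, formed with $P_0=P^-\setminus\{x_0\}$. This boundary is homotopy equivalent to $\hocolim_I\bar Z_{\emptyset,I}$, which maps to $W''$ over $Z$. The claim follows.

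Therefore $W\to Z$ extends to the homotopy pushout $W^+$ of $W\leftarrow W'\to W''\times A'$. Projecting $W''\times A'$ to $A'$ gives a $(c+1)$-connected map from $W^+$ to the homotopy colimit in which the spaces over $A'$ are replaced by points. That colimit is $c$-connected by Lemma \ref{lem:fib}. So $W^+$ is $c$-connected, and hence so is $Z$.
\end{proof}

\section{The upper bound $\kappa\le q-2$}\label{sec:upper}

\begin{Sta}\label{sta:up}
If $g\ge1$ and $X$ is simple, then $Z(X)$ is not $(q-2)$-acyclic.
\end{Sta}

\begin{proof}
{\it Step 1.} Put $k=q-1\ge1$. Let $\mathcal H$ be the space of meromorphic differentials, over the points of $\cT$, with simple poles at $P$ and real residues of the prescribed signs. No condition is imposed on their other periods. The map $\cY\to\cS$ factors through $\mathcal H$.

For a space over $\cS$, let a bullet denote the additional choice of one point of the divisor and of a lift of this point to the universal abelian covering $\widetilde\Sigma$. Then
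$$
\cS_\bullet\approx\cT\times\widetilde\Sigma\times\widetilde{\Sym}{}^k\,\Sigma .
$$
Since $g\ge1$, the holomorphic differentials have no common zero. So the differentials with given residues that vanish at a given point form an affine space of complex dimension $g-1$, and these spaces form an affine bundle. Hence $\mathcal H_\bullet\to\widetilde\Sigma$ is a homotopy equivalence.

Suppose that $Z(X)$ is $(q-2)$-acyclic. It is the homotopy fibre of $\cY^1_\bullet\to\cS^1_\bullet$, so this map is onto on $H_k$. Its composite with $\cS^1_\bullet\subset\cS_\bullet$ factors through $\mathcal H_\bullet$. Therefore every class in $H_k(\cS^1_\bullet)$ that vanishes in $\widetilde\Sigma$ also vanishes in $\widetilde{\Sym}{}^k\,\Sigma$.

{\it Step 2.} We construct a class that contradicts this; the argument is similar to \cite[Lemma 2.2]{CHQY}. Let $\Bbbk$ be the field of fractions of $\ZZ[H_1(\Sigma)]$. Positive integer weights on the factors define a homomorphism $\pi_1(\Sigma^j)\to H_1(\Sigma)$, and hence a local system $\Bbbk$ on $\Sigma^j$. It is nontrivial on each factor, so $H_*(\Sigma^j;\Bbbk)$ is concentrated in degree $j$.

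Let $\Sigma^{(j)}\subset\Sigma^j$ be the complement of the diagonals. We claim that $H_i(\Sigma^j,\Sigma^{(j)};\Bbbk)=0$ for $i\le j$, and hence that $H_i(\Sigma^{(j)};\Bbbk)=0$ for $i<j$. Indeed, by induction and the Thom isomorphism, a diagonal stratum with $j'<j$ distinct points contributes only in degrees $\ge j'+2(j-j')>j$.

With all weights equal to $1$, we get surjections
$$
H_k(\Sigma^{(k)};\Bbbk)\to H_k(\Sigma^k;\Bbbk)\to H_k(\Sym^k\Sigma;\Bbbk)=\Lambda^kH_1(\Sigma;\Bbbk)=\Lambda^{q-1}\Bbbk^q\ne0 .
$$
Since $\Bbbk$ is flat over $\ZZ[H_1(\Sigma)]$, there is an integral $k$-cycle in the corresponding covering of $\Sigma^{(k)}$ with nonzero class in $\widetilde{\Sym}{}^k\,\Sigma$. Add to all its configurations one fixed point, close to a pole, with a fixed lift to $\widetilde\Sigma$. The resulting cycle in $\cS^1_\bullet$ projects to a point of $\widetilde\Sigma$, which contradicts Step 1.
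\end{proof}

By Lemma \ref{lem:types}(B), the fibre of $J$ is homotopy equivalent to $Z(X)$ for a simple datum $X$. Statements \ref{sta:main} and \ref{sta:up} now give parts (A) and (B) of Theorem \ref{thm}.

\begin{thebibliography}{99}
\bibitem{BB} M.~Bestvina, N.~Brady, Morse theory and finiteness properties of groups, Invent. Math. 129 (1997), 445--470.
\bibitem{Bj} A.~Bj\"orner, Nerves, fibers and homotopy groups, J. Combin. Theory Ser. A 102 (2003), 88--93.
\bibitem{CHQY} D.~Chen, J.~Huang, Y.~Qiu, F.~Yu, Non-asphericity of strata of Abelian differentials: fundamental groups and Smith theory, arXiv:2612.02401.
\bibitem{CL} A.~Chenciner, F.~Laudenbach, Morse 2-jet space and $h$-principle, arXiv:0902.3692.
\bibitem{GW} S.~Giddings, S.~Wolpert, A triangulation of moduli space from light-cone string theory, Comm. Math. Phys. 109 (1987), 177--190.
\bibitem{GK} S.~Grushevsky, I.~Krichever, The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces, Surveys in Differential Geometry 14, 111--129.
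\bibitem{Har} J.~Harer, Stability of the homology of the mapping class groups of orientable surfaces, Ann. of Math. 121 (1985), 215--249.
\bibitem{Hat} A.~Hatcher, On triangulations of surfaces, Topology Appl. 40 (1991), 189--194.
\bibitem{HW} A.~Hatcher, N.~Wahl, Stabilization for mapping class groups of 3-manifolds, Duke Math. J. 155 (2010), 205--269.
\bibitem{KZ} M.~Kontsevich, A.~Zorich, Connected components of the moduli spaces of Abelian differentials with prescribed singularities, Invent. Math. 153 (2003), 631--678.
\bibitem{K1} E.\,A.~Kudryavtseva, The topology of spaces of Morse functions on surfaces, Math. Notes 92 (2012), 219--236; arXiv:1104.4792.
\bibitem{K2} E.\,A.~Kudryavtseva, On the homotopy type of the spaces of Morse functions on surfaces, arXiv:1104.4796.
\bibitem{K3} E.\,A.~Kudryavtseva, Connected components of spaces of Morse functions with fixed critical points, arXiv:1007.4398.
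\bibitem{K4} E.\,A.~Kudryavtseva, Topology of the spaces of functions with prescribed singularities on surfaces, arXiv:1601.02283.
\bibitem{K5} E.\,A.~Kudryavtseva, Topology of spaces of smooth functions and gradient-like flows with prescribed singularities on surfaces, arXiv:2106.03017.
\bibitem{KP} E.\,A.~Kudryavtseva, D.\,A.~Permyakov, Framed Morse functions on surfaces, Sb. Math. 201 (2010), 501--567.
\bibitem{McC} M.\,C.~McCord, Singular homology groups and homotopy groups of finite topological spaces, Duke Math. J. 33 (1966), 465--474.
\bibitem{Ong} B.\,W.~Ong, The homotopy type of the symmetric products of bouquets of circles, Internat. J. Math. 14 (2003), 489--497.
\bibitem{Q} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, Adv. Math. 28 (1978), 101--128.
\bibitem{Sal} N.~Salter, Fundamental groups of strata of abelian differentials of low codimension, arXiv:2509.25357.
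\bibitem{Tos} P.~Tosteson, Stable homology of strata of abelian differentials, arXiv:2603.24563.
\end{thebibliography}

\end{document}
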